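\documentclass[aps,prd,preprint,amsmath,amssymb]{revtex4}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\re}{\mathrm{Re}\,}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\state}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\pf}{\medskip\noindent\textit{Proof.}\ }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}

\title{Confinement and exact $\mathbb{Z}_3$ symmetry in three-flavor QCD with unequal masses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that three-flavor QCD has an exact $\mathbb{Z}_3$ center symmetry for arbitrary quark masses, including the physical ones, if the temporal boundary condition permutes the mass eigenstates cyclically. Earlier constructions with flavor-twisted boundary conditions needed three equal masses, and for 2+1 flavors the Polyakov loop could only be tuned to zero on a line. The quark determinant of the new theory is non-negative, and away from one time slice the theory is ordinary QCD. For Wilson and staggered quarks on anisotropic lattices of fixed temporal extent, we prove that the Polyakov-loop correlator decays exponentially at strong coupling and has long-range order at high temperature. Both bounds are uniform in the quark masses. Deconfinement in this theory is therefore a true phase transition for every choice of the masses. The one-loop thermodynamic potential is obtained in closed form.
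\end{abstract}

\maketitle

\section{Introduction}

In pure SU($N$) gauge theory, deconfinement is the spontaneous breaking of the $\mathbb{Z}_N$ center symmetry, and the Polyakov loop $\Phi$ is its order parameter~\cite{Polyakov,Susskind}. Dynamical quarks break this symmetry explicitly. At the physical masses chiral symmetry is not exact either, and the thermal transition is a crossover~\cite{Aoki}. One may ask whether the center symmetry can be recovered without changing the quark masses.

The breaking comes only from the boundary condition. Consider $N$ colors and $N$ flavors with the mass matrix $M=\mathrm{diag}(m_1,\dots,m_N)$, and impose
\begin{equation}
q(x,\beta)=P\,q(x,0),\qquad \beta=1/T,
\label{bc}
\end{equation}
where $P$ is a unitary flavor matrix. Ordinary thermal QCD has $P=-1$. A center transformation leaves the action unchanged and replaces $P$ by $\omega P$, with $\omega=e^{2\pi i/N}$. A unitary flavor rotation $V$ undoes this change if
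\begin{equation}
V^{-1}PV=\omega P,\qquad V^{-1}MV=M.
\label{cond}
\end{equation}

Kouno \textit{et al.}~\cite{Kouno12} solved \eqref{cond} with a diagonal $P$, which is equivalent to imaginary chemical potentials. For $N=3$ these are $(\mu_u,\mu_d,\mu_s)=(i\theta T,-i\theta T,0)$ with $\theta=2\pi/3$. The matrix $V$ then permutes the flavors, so the masses must be equal. Related symmetries were discussed in Ref.~\cite{PS}, and Cherman \textit{et al.}~\cite{Cherman} formulated the general color-flavor center symmetry for quarks of a common mass. The theory was simulated in Ref.~\cite{Iritani}, and Endr\H{o}di \textit{et al.}~\cite{Endrodi} recently found by finite-size scaling that its transition is first order, again for three degenerate flavors.

The 2+1 flavor case was studied by Kouno, Makiyama, Sasaki, Sakai and Yahiro~\cite{Kouno13} in the Polyakov-loop extended Nambu--Jona-Lasinio (PNJL) model. There no value of $\theta$ gives $\mathbb{Z}_3$ symmetry, but $\Phi$ passes through zero on a line $\theta=\theta_{\rm conf}(T)$. This zero is a cancellation that has to be retuned at each temperature. Two other remnants of the center symmetry are known for unequal masses. At the Roberge--Weiss point~\cite{RW} a $\mathbb{Z}_2$ symmetry survives, but it does not force $\Phi$ to vanish. In QCD coupled to QED the center transformation can be absorbed by an additional dynamical field, the photon~\cite{QED}.

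In this paper we solve \eqref{cond} for arbitrary masses. We use the clock and shift matrices familiar from twisted gauge fields~\cite{tHooft}, and exchange their roles relative to Ref.~\cite{Kouno12}. In the basis of mass eigenstates, take
\begin{equation}
(Pq)_f=q_{f+1}\ \ (f<N),\qquad (Pq)_N=-q_1,\qquad V=\mathrm{diag}(\omega,\omega^2,\dots,\omega^N).
\label{PV}
\end{equation}
For three flavors, a quark that winds around the circle runs through $u$, $d$ and $s$ in turn. The first relation in \eqref{cond} holds by inspection. The second now holds for \emph{every} $M$, because $V$ is diagonal. The point is that the boundary matrix need not be a symmetry of the action; only $V$ must be.

We call \eqref{bc} with \eqref{PV} the cyclic boundary condition. For $N=3$ the eigenvalues of $P$ are $-1,-\omega,-\omega^2$, so at equal masses it is the boundary condition of Ref.~\cite{Kouno12} in another flavor basis. At unequal masses it is a different theory. It can be unfolded, as is done for G-parity boundary conditions~\cite{Gparity}, into one antiperiodic quark on a circle of length $N\beta$. This quark sees a gauge field of period $\beta$, and its mass takes the values $m_1,\dots,m_N$ on successive intervals. We call the time slice where the flavors are joined the seam.

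An exact symmetry gives a phase transition only if it is realized differently in two regimes. We prove this on the lattice, with dynamical quarks of arbitrary masses. For pure gauge theory the corresponding theorems are due to Borgs and Seiler~\cite{BS} and, for SU(2), to Tomboulis and Yaffe~\cite{TY}. Our high-temperature proof follows the general strategy of Ref.~\cite{TY}, a Peierls argument based on chessboard estimates. We know of no earlier proof of the transition in the twisted theory, even for equal masses. As in Ref.~\cite{Kouno13}, confinement means here that $\Phi$ vanishes. It does not mean an unbreakable string, since quark bilinears also carry the $\mathbb{Z}_N$ charge~\cite{Cherman}.

Section~\ref{model} defines the lattice model and establishes its symmetry and its relation to ordinary QCD. Section~\ref{results} treats the two phases, the phase diagram and the one-loop potential. Section~\ref{summary} summarizes the results and their limits.

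\section{Lattice model}
\label{model}

We keep $N\ge2$ general. The lattice is $\Lambda\times\{0,\dots,N_t-1\}$, where $\Lambda$ is a three-dimensional torus of side $N_s$. We take $N_t$ even and $N_s$ a multiple of 4. For color matrices we write $\|A\|^2=\tr A^\dagger A$. The partition function is
\begin{equation}
Z=\int dU\,e^{-S_G}\det D,\qquad
S_G=J_E\sum_{p\ {\rm temporal}}\|U_p-1\|^2+J_M\sum_{p\ {\rm spatial}}\|U_p-1\|^2,
\end{equation}
with $J_E,J_M\ge0$, normalized Haar measure $dU$, and
\begin{equation}
D=M+\sum_{\nu=1}^4\zeta_\nu\Big[\frac{\Gamma_\nu}{2}(\sT_\nu-\sT_\nu^\dagger)+\frac r2(2-\sT_\nu-\sT_\nu^\dagger)\Big].
\label{D}
\end{equation}
Here $(\sT_\nu q)(z)=U_\nu(z)q(z+\hat\nu)$ is the unitary covariant shift, $\zeta_4=1$, and $\zeta_1=\zeta_2=\zeta_3=\zeta\in[0,1]$. The matrix $M$ now contains the masses $\hat m_f\ge0$ in lattice units. Wilson quarks have $r=1$ and $\Gamma_\nu=\gamma_\nu$. Staggered quarks have $r=0$ and $\Gamma_\nu=(-1)^{x_1+\dots+x_{\nu-1}}$. We write $\Gamma_5$ for $\gamma_5$ or $(-1)^{x_1+x_2+x_3+\tau}$, respectively. Each bracket in \eqref{D} has operator norm at most 2.

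The quarks are antiperiodic in space and obey $q(x,N_t)=Pq(x,0)$. The seam consists of the links from $\tau=N_t-1$ to $\tau=0$. The Polyakov line $L_x$ is the product of the temporal links above $x\in\Lambda$, and $\Phi_x=\tr L_x/N$. In temporal gauge the seam links equal $L_x$ and the other temporal links equal 1. The spatial links above an edge $\ell$ of $\Lambda$ are denoted by $U_\ell(\tau)$.

Let $U^\omega$ be the field obtained by multiplying all seam links by $\omega$. This leaves $S_G$ invariant and multiplies $\Phi_x$ by $\omega$.

\state{Theorem 1.} \textit{For all masses $\hat m_f\ge0$ and every gauge field,}
\begin{equation}
D[U^\omega]=V^{-1}D[U]\,V,\qquad \det D[U^\omega]=\det D[U]\ge0.
\label{sym}
\end{equation}
\textit{The determinant is strictly positive if all masses are positive.}

\pf The matrix $P$ enters $D$ only as a factor of the seam links, so $U\to U^\omega$ has the same effect as $P\to\omega P$. Everything else in $D$ is diagonal in flavor and commutes with $V$. The first identity thus follows from \eqref{cond}. Since $D^\dagger=\Gamma_5D\Gamma_5$, the determinant is real. Since $\re D\equiv(D+D^\dagger)/2\ge M$, the determinant of $D+t$ has no zero for $t>-\hat m_{\min}$. It is positive for large $t$, and hence on this whole interval.
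\qed

The theory therefore has exact $\mathbb{Z}_N$ symmetry and no sign problem. Theorem 1 also covers smeared links, which transform in the same way, and the fourth root of the staggered determinant. The cyclic boundary condition is the only one that works by this mechanism.

\state{Proposition 1.} \textit{Let $P$ and $V$ be any unitary $N\times N$ matrices satisfying \eqref{cond}. Then, in a suitable basis of mass eigenstates, $P$ is the matrix in \eqref{PV} times a phase. If $P$ commutes with $M$, as it does for imaginary chemical potentials, all masses are equal.}

\pf By \eqref{cond}, $P$ maps an eigenvector of $V$ with eigenvalue $v$ to one with eigenvalue $\omega^{-1}v$. Hence $V$ has $N$ simple eigenvalues, and $M$ is diagonal in its eigenbasis. The matrix $P$ permutes this basis cyclically up to phases, which a rephasing of the basis reduces to one overall phase. A diagonal matrix that commutes with such a $P$ is a multiple of the identity.
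\qed

Next we compare the theory with ordinary QCD. Let $D_0$ be the operator \eqref{D} with the same masses and $P=-1$.

\state{Proposition 2.} \textit{Let all masses be positive. Suppose that $U$ and $U'$ differ only on a set $\mathcal B$ of links at distance at least $R\ge1$ from the seam. Then}
\begin{equation}
\Big|\ln\frac{\det D[U']}{\det D[U]}-\ln\frac{\det D_0[U']}{\det D_0[U]}\Big|\le C_1|\mathcal B|\,\lambda^{R},
\end{equation}
\textit{where $\lambda<1$ and $C_1$ depend only on $N$ and the masses.}

\pf Put $\bar m=\hat m_{\max}+8$ and $Q=1-D^\dagger D/\bar m^2$. Then $0\le Q\le\lambda\equiv1-\hat m_{\min}^2/\bar m^2$, and
\begin{equation}
\ln\det D={\rm const}-\sum_{k\ge1}\frac{\Tr Q^k}{2k}.
\end{equation}
The same holds for $D_0$. The difference $\Tr Q^k[U']-\Tr Q^k[U]$ is a sum over closed paths of at most $2k$ steps that use a link of $\mathcal B$. For $k<R$ these paths do not reach the seam, so the difference is the same in both theories. For $k\ge R$ it is bounded by $k\lambda^{k-1}$ times the trace norm of $Q[U']-Q[U]$, which is at most a constant times $|\mathcal B|$. Summing over $k\ge R$ gives the claim.
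\qed

Thus, at every coupling, the conditional distribution of the links in a fixed region agrees with that of ordinary QCD up to an error exponentially small in the distance from the seam. In this sense the limit $T\to0$ is QCD with the given masses.

Finally we need two bounds that are uniform in the masses. From here on, $c$ and $C$ denote positive constants that depend only on $N$ and $N_t$ and may change from line to line. Let $\mathcal N=\det(1+M)$, with the determinant taken over all indices of the quark field.

\state{Lemma 1.} \textit{(a) For every gauge field, $\det D\le C^{N_s^3}\mathcal N$. (b) There is $\rho=\rho(N,N_t)>0$ such that $\det D\ge c^{N_s^3}\mathcal N$ whenever, in temporal gauge, $\|L_x-1\|\le\rho$ and $\|U_\ell(\tau)-U_\ell(0)\|\le\rho$ for all $x,\ell,\tau$.}

\pf The matrix $\tilde D=(1+M)^{-1/2}D(1+M)^{-1/2}$ has norm at most 9, which gives (a).

For (b), let $U^0$ be the field with $L_x=1$ and $U^0_\ell(\tau)=U_\ell(0)$. Then $D[U]-D[U^0]$ has operator norm at most $C\rho$. In the field $U^0$, $\sT_4$ is the antiperiodic shift on a circle of $NN_t$ sites, with eigenvalues $e^{i\pi(2k+1)/(NN_t)}$.

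For Wilson quarks it follows that $\re D[U^0]\ge M+1-\cos[\pi/(NN_t)]$. For small $\rho$ we get $\re\tilde D[U]\ge c$, so all singular values of $\tilde D[U]$ are at least $c$.

For staggered quarks put $H=D-M$ and expand in principal minors,
\begin{equation}
\det D=\sum_I\det M_I\,\det H_{I^c}.
\end{equation}
Each $H_{I^c}$ is anti-Hermitian and anticommutes with $\Gamma_5$, so every term is non-negative. Keep only the term in which $I$ consists of all components of the flavors with $\hat m_f\ge1$. Then $\det M_I\ge c^{N_s^3}\mathcal N$. In the field $U^0$ the temporal part $H_t$ and the spatial part $H_s$ of $H_{I^c}$ anticommute, so $H_{I^c}^\dagger H_{I^c}\ge H_t^\dagger H_t$. Up to a sign, $H_t$ is the symmetric difference operator either on the whole antiperiodic circle or on open chains. The numbers of sites are even, so it has no zero mode in either case. The singular values of $H_{I^c}[U^0]$ are therefore at least $c$, and for small $\rho$ those of $H_{I^c}[U]$ are at least $c/2$.
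\qed

In particular $Z>0$ even for massless quarks. The same proof applies to the operator on a single time line at $\zeta=0$.

\section{Analytic results}
\label{results}

\subsection{The case of strong coupling}

Let $|x-y|$ be the graph distance on $\Lambda$.

\state{Theorem 2.} \textit{There is $\epsilon_0=\epsilon_0(N,N_t)>0$ such that, if}
\begin{equation}
\epsilon\equiv\max\Big(J_E,\ J_M,\ \frac{\zeta}{1+\hat m_{\min}}\Big)\le\epsilon_0,
\end{equation}
\textit{then $|\langle\Phi_x\Phi_y^*\rangle|\le e^{-|x-y|}$ for all masses, all $N_s$ and all $x,y$.}

\pf We use a polymer expansion of the standard type~\cite{OS,KP} around decoupled time lines. Work in temporal gauge with the Grassmann fields $\psi=(1+M)^{1/2}q$ and $\bar\psi=\bar q(1+M)^{1/2}$. Write the action as $\sum_xS_x+\sum_tS_t$. Here $S_x$ is the $\zeta$-independent quark action above $x$, and $t$ runs over the edges and plaquettes of $\Lambda$. An edge term contains the temporal plaquettes and the spatial quark terms above that edge. A plaquette term contains the spatial plaquettes above it.

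For a Grassmann polynomial $F$, let $\|F\|_*$ be the sum over monomials of the supremum of the modulus of the coefficient. This norm is submultiplicative and bounds the Berezin--Haar integral. We have $\|S_x\|_*\le C$, and $f_t=e^{-S_t}-1$ obeys $\|f_t\|_*\le C\epsilon$.

Let $z_x$ be the integral of $e^{-S_x}$ over $L_x$ and the quark fields above $x$. Theorem 1 and Lemma 1(b) give $z_x\ge c$. Let $\mathrm E$ denote integration with the normalized weight $\prod_xe^{-S_x}/z_x$. It factorizes over even functions supported on disjoint sets of sites, and $|\mathrm E[F]|\le C^k\|F\|_*$ if $F$ involves $k$ sites.

A polymer $X$ is a nonempty set of terms $t$ that is connected through shared sites. Let $\bar X$ be its set of sites and $f_X=\prod_{t\in X}f_t$. Then $|\bar X|\le4|X|$ and $|\mathrm E[f_X]|\le(C\epsilon)^{|X|}$. At most $C^k$ polymers with $k$ terms contain a given site. For $Y\subset\Lambda$ put $Z(Y)=\mathrm E[\prod_{t\subset Y}(1+f_t)]$. For $x\in Y$,
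\begin{equation}
Z(Y)=Z(Y\setminus x)+\sum_{X:\ x\in\bar X\subset Y}\mathrm E[f_X]\,Z(Y\setminus\bar X).
\label{rec}
\end{equation}
We claim that $0<|Z(Y\setminus x)|\le2|Z(Y)|$. If this holds for all smaller sets, the sum in \eqref{rec} is at most $|Z(Y\setminus x)|\sum_{k\ge1}(C\epsilon)^k$ in modulus. For small $\epsilon_0$ this is at most $|Z(Y\setminus x)|/2$, and the claim follows by induction.

Now expand the numerator of $\langle\Phi_x\Phi_y^*\rangle$ for $x\ne y$. Unless $x$ and $y$ lie in the same polymer, a term contains the factor $\mathrm E[\Phi_x]$ or $\mathrm E[\Phi_xf_X]$. These factors vanish. Indeed, the substitution $(U,\psi,\bar\psi)\to(U^\omega,V^{-1}\psi,\bar\psi V)$ leaves the measure and every $S_x$ and $S_t$ invariant, while it multiplies $\Phi_x$ by $\omega$. Therefore
\begin{equation}
|\langle\Phi_x\Phi_y^*\rangle|=\Big|\sum_{X:\ x,y\in\bar X}\mathrm E[\Phi_x\Phi_y^*f_X]\,\frac{Z(\Lambda\setminus\bar X)}{Z(\Lambda)}\Big|\le\sum_{k\ge|x-y|/2}(C\epsilon)^k.
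\end{equation}
This is at most $e^{-|x-y|}$ for small $\epsilon_0$. The case $x=y$ follows from $|\Phi_x|\le1$.
\qed

The hypothesis covers all masses, including zero, on sufficiently anisotropic lattices, and heavy quarks on isotropic ones. The proof applies equally to any Polyakov loop of nonzero $N$-ality, such as the sextet loop of SU(3). All of these are disordered throughout the region, with no tuning.

\subsection{The case of high temperature}

\state{Theorem 3.} \textit{For every $\delta>0$ there is $K=K(\delta,N,N_t)$ such that, if}
\begin{equation}
J_E\ge K\max(1,J_M),
\end{equation}
\textit{then $\re\langle\Phi_x\Phi_y^*\rangle\ge1-3\delta$ for all masses, all $\zeta\in[0,1]$, all $N_s\ge\ln J_E$ and all $x\ne y$.}

\medskip
The mechanism is entropic. A large $J_E$ forces each spatial link to carry $L_x$ nearly into its neighbor. This leaves the link free if $L_x$ is in the center and constrains it otherwise. The resulting gain is a power of $J_E/\max(1,J_M)$ per site, whereas by Lemma 1 the quarks contribute only a bounded factor per site.

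We may take $\delta<1$ so small that distinct center elements are more than $3\delta$ apart. Call a site \textit{far} if $L_x$ is at distance more than $\delta$ from the center. Call an edge a \textit{wall} if the Polyakov lines at its ends are within $\delta$ of two different center elements. An edge is \textit{bad} if it is a wall or has a far endpoint. A $2\times2\times2$ block of sites is bad if it contains a bad edge. Put
\begin{equation}
n=N^2-1,\qquad a=\frac{J_E}{4N_t},\qquad b=\max(1,J_M),\qquad u=\frac1\delta\sqrt{\frac ba}.
\end{equation}
For large $K$ we have $a\ge b$ and $u\le1$. A ball of radius $s\le1$ in SU($N$) has Haar measure between $cs^n$ and $Cs^n$, so for $t>0$
\begin{equation}
\int dU\,e^{-t\|U-W\|^2}\le Ct^{-n/2}.
\label{gauss}
\end{equation}
The proof has four steps.

\medskip\noindent\textit{Step 1: reflection positivity.}
This property is standard for ordinary quarks~\cite{OS}. We check that the cyclic boundary condition preserves it in the spatial directions. Let $\vartheta$ be the reflection $x_1\to1-x_1$, and let $\Lambda_+=\{1\le x_1\le N_s/2\}$. Gauge to 1 the links that cross the two reflection planes, and put the antiperiodic sign on the plane $x_1=N_s/2+1/2$. Let $U$ be the field above $\Lambda_+$ and $U'$ the mirror image of the field above the other half. Identify mirror sites and conjugate $D$ by $\Gamma_1$ on the other half. On that half all terms containing a $\Gamma_\nu$ then change sign, and
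\begin{equation}
D=\begin{pmatrix}A[U]&-Y_+\\ Y_-&A[U']^\dagger\end{pmatrix}.
\end{equation}
Here $A$ is the restriction of $D$ to $\Lambda_+$, and it contains all the dependence on $P$ and $M$. The matrix $Y_\pm$ equals $\zeta(1\pm r\Gamma_1)/2$ on the layer $x_1=1$, equals $\zeta(1\mp r\Gamma_1)/2$ on the layer $x_1=N_s/2$, and vanishes elsewhere. In particular $Y_\pm\ge0$.

For positive masses $A$ is invertible. With $G=Y_-^{1/2}A^{-1}Y_+^{1/2}$, the Schur and Cauchy--Binet formulas give
\begin{align}
\det D&=\det A[U]\ \overline{\det A[U']}\ \det\big(1+G[U']^\dagger G[U]\big)\nonumber\\
&=\sum_{|I|=|I'|}(\det A\,\det G_{II'})[U]\ \overline{(\det A\,\det G_{II'})[U']},
\end{align}
where $G_{II'}$ runs over the square submatrices of $G$. Each crossing plaquette contributes a constant times $\exp(2J\,\re\tr U_lU_l'^\dagger)$, where $l$ is a link in a boundary layer and $J$ is $J_E$ or $J_M$. Its Taylor series is also a sum of terms $h[U]\overline{h[U']}$ with non-negative coefficients. Hence $\langle F\,\vartheta F\rangle\ge0$ for every bounded real function $F$ of the conjugacy classes of the $L_x$ in $\Lambda_+$. Zero masses follow by continuity.

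The weight $e^{-S_G}\det D$ is invariant under spatial translations, reflections and permutations of the axes, since changes of the staggered phases and of the position of the antiperiodic signs are removed by site-dependent signs. Reflection positivity therefore holds for all spatial planes between sites.

We can now use the chessboard estimate~\cite{FILS,Biskup}. Tile $\Lambda$ by $2\times2\times2$ blocks. For a measure that is reflection positive in all planes between blocks, and a block event invariant under the reflections of the block, the probability that the event occurs in $k$ given blocks is at most $p^k$. Here $p^{N_s^3/8}$ is the probability that it occurs in all blocks. We apply this to the event that a block is bad, so that
\begin{equation}
p=(Z_{\rm bad}/Z)^{8/N_s^3},
\label{p}
\end{equation}
where $Z_{\rm bad}$ is the integral over the fields for which all blocks of the tiling are bad.

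\medskip\noindent\textit{Step 2: a one-link integral.}
For all $L,L',W\in\mathrm{SU}(N)$ we claim that
\begin{equation}
\int dU\,e^{-a\|LU-UL'\|^2-b\|U-W\|^2}\le Cb^{-n/2}\times
\begin{cases}u&\text{if $L$ is far,}\\ 1&\text{otherwise.}\end{cases}
\label{link}
\end{equation}
The second case is \eqref{gauss}. In the first case, $L$ has two eigenvalues with $|\lambda_1-\lambda_2|\ge c\delta$. Indeed, if all eigenvalues are within $s$ of $\lambda_1$, then $\det L=1$ gives $|\lambda_1^N-1|\le Ns$, so $L$ is within $Cs$ of the center.

Let $h(t)\in\mathrm{SU}(N)$ be the rotation by the angle $t$ in the plane of the two eigenvectors. Replace $U$ by $h(t)U$, which does not change the integral, and average over $0\le t\le b^{-1/2}$. Since $\|h(t)-1\|^2\le2t^2$,
\begin{equation}
b\|h(t)U-W\|^2\ge\tfrac b2\|U-W\|^2-2.
\end{equation}
The other exponent becomes $a\|L(t)-UL'U^{-1}\|^2$ with $L(t)=h(t)^{-1}Lh(t)$. On our interval,
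\begin{equation}
\|L(t)-L(t')\|=\sqrt2\,|\lambda_1-\lambda_2|\,|\sin(t-t')|\ge c\delta|t-t'|.
\end{equation}
At fixed $U$, let $t_0$ minimize $\|L(t)-UL'U^{-1}\|$ on the interval. The triangle inequality gives $\|L(t)-UL'U^{-1}\|\ge\frac12\|L(t)-L(t_0)\|$. The $t$ average of $e^{-a\|L(t)-UL'U^{-1}\|^2}$ is thus at most $C\sqrt b/(\delta\sqrt a)=Cu$. The remaining $U$ integral is bounded by \eqref{gauss}, which proves \eqref{link}.

\medskip\noindent\textit{Step 3: bad blocks are rare.}
In temporal gauge, the temporal plaquettes above the edge $\ell=(x,y)$ contribute the action
\begin{equation}
S_\ell^E=J_E\sum_{\tau=0}^{N_t-1}\|U_\ell(\tau+1)-U_\ell(\tau)\|^2,\qquad U_\ell(N_t)\equiv L_xU_\ell(0)L_y^{-1}.
\end{equation}

We first bound $Z$ from below. By a time-independent gauge transformation, set $U_\ell(0)=1$ on the edges in direction 1, except those from $x_1=N_s-1$ to $x_1=0$. Restrict the other $2N_s^3+N_s^2$ links $U_\ell(0)$ to lie within $b^{-1/2}$ of 1. Restrict each $L_x$ to lie within $J_E^{-1/2}$ of 1, and each $U_\ell(\tau)$ with $\tau\ge1$ to lie within $J_E^{-1/2}$ of $U_\ell(0)$. On this set $S_G\le CN_s^3$, and Lemma 1(b) applies for large $K$. Since $b\le J_E$,
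\begin{equation}
Z\ge c^{N_s^3}J_E^{-CN_s^2}Z_*,\qquad Z_*\equiv\mathcal N\big[J_E^{-n(3N_t-2)/2}\,b^{-n}\big]^{N_s^3}.
\label{lower}
\end{equation}

For $Z_{\rm bad}$ we use Lemma 1(a). Put $d_\ell=\|L_xU_\ell(0)-U_\ell(0)L_y\|$. Applying the Cauchy--Schwarz inequality to one half of $S_\ell^E$ gives
\begin{equation}
S_\ell^E\ge\frac{J_E}2\sum_{\tau=0}^{N_t-2}\|U_\ell(\tau+1)-U_\ell(\tau)\|^2+2a\,d_\ell^2.
\end{equation}
Among the spatial plaquettes keep only those at $\tau=0$ that join the layers $x_1$ and $x_1+1$ for $0\le x_1\le N_s-2$. Denote their sum by $\sum'$. Replacing $J_M$ by $b$ in them costs at most $C^{N_s^3}$. Integrating the links with $\tau\ge1$ by \eqref{gauss}, we obtain
\begin{equation}
Z_{\rm bad}\le C^{N_s^3}\mathcal N J_E^{-3n(N_t-1)N_s^3/2}\int_{\rm bad}\prod_xdL_x\prod_\ell dU_\ell(0)\,
e^{-2a\sum_\ell d_\ell^2-b\sum'\|U_p-1\|^2}.
\end{equation}
On a wall $d_\ell\ge\delta$. One of the two factors $e^{-a\sum d_\ell^2}$ therefore supplies $e^{-a\delta^2}\le u^2$ for every wall.

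We use the other factor to do the integrals. At fixed Polyakov lines, integrate the links in directions 2 and 3, layer by layer, in the order $x_1=N_s-1,\dots,1$. When its turn comes, each link appears only in its own $d_\ell$ and in one plaquette, so \eqref{link} applies. Each site in these layers gives $Cb^{-n}$, with an extra factor $u^2$ if it is far. The integrals over these links in the layer $x_1=0$ are at most 1.

Every bad block that avoids the layer $x_1=0$ has now supplied at least one factor $u^2$, and there are $N_s^3/8-N_s^2/4$ such blocks. We drop the restriction to bad fields and integrate the $L_x$ in the same order of layers, using the $d_\ell$ of the edges in direction 1. By \eqref{gauss} each gives $Ca^{-n/2}$. The remaining integrals are at most 1. Since $1/u\le J_E^{1/2}$, the result is
\begin{equation}
Z_{\rm bad}\le C^{N_s^3}J_E^{CN_s^2}Z_*\,u^{N_s^3/4}.
\end{equation}
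With \eqref{p}, \eqref{lower} and $N_s\ge\ln J_E$, this gives
\begin{equation}
p\le Cu^2\le\frac{C}{K\delta^2}.
\label{psmall}
\end{equation}

\medskip\noindent\textit{Step 4: the Peierls argument.}
Regard $\Lambda$ as a box by omitting the edges that close the torus. If $x$ and $y$ are joined in the box by a path with no bad edge, then $L_x$ and $L_y$ are within $\delta$ of the same center element, and $|\Phi_x\Phi_y^*-1|\le2\delta$. Otherwise the bad edges contain a minimal set $\Pi$ of edges separating $x$ from $y$.

We use a lemma of Tim\'ar~\cite{Timar}: if a family of cycles generates the cycle space of a graph, then for every division of a minimal separating edge set into two nonempty parts, some cycle of the family meets both parts. The plaquettes generate the cycle space of the box, so $\Pi$ is connected through shared plaquettes.

If $\Pi$ has $k$ edges, it thus fits in a sub-box with at most $k+1$ sites on each side. For $k+1<N_s$ the complement of this sub-box is connected, so the sub-box contains $x$ or $y$. In all cases, then, $\Pi$ lies within distance $k$ of $x$ or of $y$ in each coordinate. Hence there are at most $C^k$ possible sets $\Pi$ with $k$ edges.

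Consider two tilings related by the shift $(1,1,1)$. Every edge lies inside a block of one of them, and a block contains 12 edges. If all edges of $\Pi$ are bad, at least $k/24$ specified blocks of one tiling are bad. The probability that $x$ and $y$ are separated is therefore at most $\sum_{k\ge1}C^kp^{k/24}$. By \eqref{psmall} this is at most $\delta/2$ for large $K$. Since $|\Phi_x\Phi_y^*|\le1$, we conclude that $\re\langle\Phi_x\Phi_y^*\rangle\ge1-3\delta$.
\qed

\subsection{Phase diagram in the $g$-$T$ plane}

Let $a_s$ and $a_t$ be the spatial and temporal lattice spacings, and let $\xi=a_s/a_t\ge1$. In terms of bare quantities,
\begin{equation}
J_E=\frac{\xi}{g^2},\qquad J_M=\frac1{\xi g^2},\qquad \zeta=\frac1\xi,\qquad \hat m_f=a_tm_f,\qquad T=\frac{\xi}{N_ta_s}.
\end{equation}
The spontaneous value $\Phi_0\ge0$ of the Polyakov loop is defined by
\begin{equation}
\Phi_0^2=\limsup_{N_s\to\infty}\frac1{N_s^6}\sum_{x,y}\langle\Phi_x\Phi_y^*\rangle.
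\end{equation}
Take $\delta=1/6$ in Theorem 3 and put $\xi_0=\max(1,1/\epsilon_0,\sqrt K)$. Theorems 2 and 3 immediately give the following result.

\state{Corollary.} \textit{For $\xi\ge\xi_0$ and all quark masses $m_f\ge0$,}
\begin{equation}
\Phi_0=0\quad\text{if}\quad N_ta_sT\le\epsilon_0g^2,\qquad\qquad
\Phi_0^2\ge\tfrac12\quad\text{if}\quad N_ta_sT\ge Kg^2.
\end{equation}

The order parameter vanishes on an open region and is nonzero on another, so it cannot be analytic along any path between them. At fixed $\xi\ge\xi_0$ there is thus a phase transition as $g$ decreases. At fixed $a_s$ and fixed $g^2>\xi_0/\epsilon_0$ there is one as $T$ increases, at a temperature satisfying
\begin{equation}
\epsilon_0g^2\le N_ta_sT_c\le Kg^2.
\end{equation}
These bounds do not depend on the masses, so the transition does not turn into a crossover anywhere in the space of $(m_u,m_d,m_s)$.

\subsection{Thermodynamic potential at one loop}

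We end with a perturbative calculation in the continuum for $N=3$. It shows what replaces the quark term of the PNJL potential of Ref.~\cite{Kouno13}. Take a constant background whose Polyakov line $L$ has eigenvalues $e^{i\alpha_j}$. For each momentum and helicity, the Dirac Hamiltonian of flavor $f$ is $h_f=p\,\sigma_1+m_f\sigma_3$, with eigenvalues $\pm E_f=\pm\sqrt{p^2+m_f^2}$. The evolution around the unfolded circle is
\begin{equation}
\mathcal W=e^{-\beta h_s}e^{-\beta h_d}e^{-\beta h_u},\qquad \det\mathcal W=1.
\end{equation}
Color $j$ contributes the factor $e^{-3i\alpha_j}\det(1+e^{3i\alpha_j}\mathcal W)=\tr\mathcal W+2\cos3\alpha_j$ to the determinant. Write $\tr\mathcal W=2\cosh3\beta\bar E$. Multiplying out the Pauli matrices gives
\begin{equation}
\cosh3\beta\bar E=\prod_f\cosh\beta E_f\,\Big[1+\sum_{f<f'}w_{ff'}\tanh\beta E_f\tanh\beta E_{f'}\Big],\qquad
w_{ff'}=\frac{p^2+m_fm_{f'}}{E_fE_{f'}}.
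\end{equation}
The quark part of the thermodynamic potential is therefore
\begin{equation}
\Omega_q=-2\int\frac{d^3p}{(2\pi)^3}\Big[9\bar E+T\ln\big|1+3\Phi_3e^{-3\beta\bar E}+3\Phi_3^*e^{-6\beta\bar E}+e^{-9\beta\bar E}\big|^2\Big],
\end{equation}
where $\Phi_3=\frac13\tr L^3=1-9\Phi\Phi^*+9\Phi^3$. It depends on $\Phi$ only through $\mathbb{Z}_3$ invariants. For equal masses $\bar E=E_f$. For unequal masses and $\beta E_f\gg1$,
\begin{equation}
e^{-3\beta\bar E}\simeq\frac{4\,e^{-\beta(E_u+E_d+E_s)}}{1+w_{ud}+w_{us}+w_{ds}}.
\end{equation}
In Ref.~\cite{Kouno13} the potential reduces to three-quark terms on the line $\Phi=0$. Here it contains only $uds$ triplets, at every value of $\Phi$.

The potential $\Omega_q$ is minimal precisely when $L^3=1$. The gluon potential $-(2T^4/\pi^2)\sum_{k\ge1}(|\tr L^k|^2-1)/k^4$ of Refs.~\cite{GPY,Weiss} is minimal precisely on the center. Their sum thus has three degenerate global minima, $L=1,\omega,\omega^2$, for all masses. This agrees with the pattern proved in Theorem 3.

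Compared with ordinary QCD, the term $9\bar E$ has an additional linear divergence proportional to $T\sum_{f<f'}(m_f-m_{f'})^2$. It is a field-independent tension of the seam and cancels in expectation values. Power counting suggests that no other new counterterm arises. Any term localized on the seam must vanish with the mass differences, which leaves only gauge-invariant operators of dimension at most two, namely the identity. We have not proved this to all orders, and none of the theorems uses it.

\section{Summary}
\label{summary}

Equal quark masses are not needed for an exact center symmetry. With the cyclic boundary condition, the center transformation is undone by a diagonal flavor rotation, which commutes with the mass matrix whatever the masses are. Up to a phase and a choice of mass eigenbasis, this is the only boundary condition for three flavors for which a flavor rotation does so. The measure is non-negative, and away from the seam the theory is ordinary QCD with the chosen masses.

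For 2+1 flavors, the tuned line $\Phi=0$ of Ref.~\cite{Kouno13} is thereby replaced by a whole phase protected by symmetry. We proved that this phase exists and that the symmetry breaks spontaneously at high temperature. The proofs are for the lattice gauge theory itself, with no mean-field approximation, and they are uniform in the masses. They include the degenerate theory of Refs.~\cite{Kouno12,Iritani,Endrodi}, with the lattice actions used here, as a special case.

The results have the following limits. The transition is proved at fixed $N_t$ and sufficiently large anisotropy, for Wilson quarks of non-negative bare mass and for unrooted staggered quarks. Its order and its continuum limit are not determined. For unequal masses the seam breaks translation invariance in Euclidean time, and the ensemble is not a grand canonical one. The theorems therefore do not conflict with the crossover of ordinary thermal QCD.

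A simulation at the physical point needs only a one-flavor Dirac operator with $3N_t$ time slices and a step in the mass. It could decide whether the first-order transition found in Ref.~\cite{Endrodi} for equal masses persists at the physical ones.

\end{document}
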